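\documentclass[a4paper,11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\operatorname{opt}}
\newcommand{\TOP}{\operatorname{top}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The complexity of robust randomized matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the robust matching game, Alice fixes a random matching in a weighted graph and Bob names a number $k$. Alice earns the weight of her $k$ heaviest edges, relative to the best matching with at most $k$ edges. Matuschke, Skutella, and Soto~\cite{MSS} proved that she can always secure $1/\ln(4)$, and left open how hard it is to play optimally on a given graph.

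We determine the complexity and the approximability of this game. Computing its value, or an optimal strategy of either player, is strongly $\NP$-hard even if the graph is a path. On the other hand, strategies within a factor $1\pm\eps$ of optimal can be computed deterministically in time $f(\eps)$ times a fixed polynomial, and Alice needs to mix only $f(\eps)$ matchings. We obtain such schemes also for the most robust deterministic matching and for maximum priority matching, where the best factor known was $1/\ln(4)$. All three come from one structural fact: up to a factor $1-\eps$, the weight profiles of the matchings of a graph form a union of $f(\eps)$ convex sets.
\end{abstract}

\section{Introduction}

In the game of Hassin and Rubinstein~\cite{HR}, Alice must choose a matching $M$ in a weighted graph before she learns how many of its edges she may keep. Her opponent Bob then names this number $k$. Alice keeps her $k$ heaviest edges, and her payoff is their weight divided by the largest weight of a matching with at most $k$ edges. She can always secure $1/\sqrt2$~\cite{HR}. Matuschke, Skutella, and Soto~\cite{MSS} showed that she can secure $1/\ln(4)\approx0.721$ in expectation if her matching is random and Bob sees only its distribution. The path with weights $1,\sqrt2,1$ limits the two guarantees to $1/\sqrt2$ and $(1+1/\sqrt2)/2$, respectively.

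These are worst-case statements. On a particular graph Alice may be able to do much better, and neither algorithm is known to exploit this. It is observed in~\cite{MSS} that a best response to a mixed strategy of Bob is $\NP$-hard to find, but that this does not make the game itself hard. The complexity of optimal play is posed there as an open problem. The difficulty is that the weight of the $k$ heaviest edges is a concave, not a linear, function of the matching. Hence the edge probabilities of a random matching do not determine its payoff.

In this paper, we show that optimal play is strongly $\NP$-hard already on a path, and that on every graph it can be approximated to any fixed precision in polynomial time.

\subsubsection*{Notation}
Let $G=(V,E)$ be a simple graph with $m$ edges and rational weights $w\ge0$, not all zero. We order the edges $e_1,\dots,e_m$ by non-increasing weight and put $E_i=\{e_1,\dots,e_i\}$ and $E^{>t}=\{e: w_e>t\}$. For a matching $M$, the set $M_k$ consists of its first $k$ edges (all of them if $|M|<k$), and $\OPT_k=\max_M w(M_k)$. Only $k\le m$ matters. We write
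\[
\alpha^*(G,w)=\max_\lambda\,\min_{k\ge1}\frac{\E_{M\sim\lambda}[w(M_k)]}{\OPT_k},
\qquad
\alpha_K(G,w)=\max_M\,\min_{k\ge K}\frac{w(M_k)}{\OPT_k},
\]
where $\lambda$ ranges over distributions on matchings. The inner minima are the \emph{robustness} of $\lambda$ and the \emph{$K$-asymptotic robustness} of $M$. The case $K=1$ is the original deterministic game. The \emph{maximum priority matching} problem asks, for a given distribution $\mu$ of $k$, for a matching maximizing $\sum_k\mu_kw(M_k)$.

The matching polytope of $G$ is $P(G)$, and $\chi_M$ is the incidence vector of $M$. For $x\in[0,1]^E$ let
\begin{equation}\label{eq:top}
\TOP_k(x)=\max\{w^\top y : 0\le y\le x,\ y(E)\le k\}=\int_0^\infty\min\{k,\,x(E^{>t})\}\,dt .
\end{equation}
The second equality holds because $w^\top y=\int_0^\infty y(E^{>t})\,dt$ and the greedy choice of $y$ maximizes the integrand for all $t$ at once. In particular, $\TOP_k(\chi_M)=w(M_k)$. We call $t\mapsto x(E^{>t})$ the \emph{profile} of $x$ and write $x\succeq y$ if $x(E^{>t})\ge y(E^{>t})$ for all $t\ge0$. By~\eqref{eq:top},
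\begin{equation}\label{eq:dom}
x\succeq(1-\eps)y\quad\Longrightarrow\quad \TOP_k(x)\ge(1-\eps)\TOP_k(y)\ \text{ for all }k.
\end{equation}

\subsection{Related work}
Hassin and Rubinstein~\cite{HR} proved that maximum priority matching is $\NP$-hard and approximable within $1/\sqrt2$. The factor was raised to $1/\ln(4)$ in~\cite{MSS}, and we know of no later published improvement. Fujita, Kobayashi, and Makino~\cite{FKM} extended the deterministic guarantee to matroid intersection and showed that $\alpha_1(G,w)$ is $\NP$-hard to compute in bipartite graphs. Worst-case guarantees for other independence systems appear in~\cite{KM,KT}. Kawase and Sumita~\cite{KS} studied the computation of optimal mixed strategies in robust optimization. For cardinality robustness under a knapsack constraint they give a fully polynomial approximation scheme, accompanied by an $\NP$-hardness result. Their general method reduces the game to approximate best responses, for which no scheme was available in the case of matchings.

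Our algorithms build on techniques for matchings with a \emph{constant} number of linear side constraints. There, one guesses the large edges and rounds a linear program~\cite{CVZ,GRSZ}. Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ} round by merging matchings along a binary tree, after cutting their symmetric differences into pieces whose length depends on the depth. We use this idea. We cut at the lightest edge of each subpath, as in~\cite[Section~4]{MSS}, and derandomize by conditional expectations~\cite{Rag}. Restricting the guessing to a small representative set of edges is the device that Doron-Arad, Kulik, and Shachnai~\cite{DKS} used for budgeted matching. In our setting the number of constraints is unbounded, and they live on arbitrarily different scales.

\subsection{Our Contribution}

\subsubsection*{Approximation schemes}
We give deterministic algorithms with running time $f(\eps)$ times a fixed polynomial for three tasks: near-optimal mixed strategies of both players, a near-optimally robust single matching, and a $(1-\eps)$-approximate maximum priority matching (Theorem~\ref{thm:main}). They rest on a cover of all profiles by $f(\eps)$ convex sets (Theorem~\ref{thm:cover}). The cover also yields a polynomial-size family of matchings that is near-optimal for all monotone symmetric norms at once. In the appendix we give randomized approximation schemes for matroid intersection.

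\subsubsection*{Sparse strategies and asymptotic robustness}
On every graph, Alice loses only a factor $1-\eps$ by mixing at most $f(\eps)$ matchings. This is the sparsification asked for in~\cite[Section~4]{MSS}. We also compute deterministically the asymptotically robust matchings whose existence is proved there by a probabilistic argument. This answers a further question from that paper.

\subsubsection*{Hardness}
On a path with polynomially bounded weights, the value of the game and optimal strategies of Alice and of Bob are all $\NP$-hard to compute (Theorem~\ref{thm:hard}). Unless $\mathsf P=\NP$, none of our schemes can be made fully polynomial.

\medskip
We do not determine the worst-case constant $\inf_{G,w}\alpha^*(G,w)$. Whatever its value is, our algorithm attains it up to $\eps$.

\section{Approximation schemes}\label{sec:schemes}

Throughout this section, $\eps\in(0,1/2]$ is rational, and $N(\eps)$ stands for a bound of the form $2^{O(\eps^{-3}\log^2(1/\eps))}$.

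\begin{theorem}\label{thm:main}
Each of the following can be computed deterministically in time $N(\eps)$ times a fixed polynomial in the input size.
\begin{enumerate}
\item[(a)] A distribution on at most $N(\eps)$ matchings with robustness at least $(1-\eps)\alpha^*(G,w)$, and a mixed strategy of Bob against which no matching earns more than $(1+\eps)\alpha^*(G,w)$.
\item[(b)] For given $K$, a matching with $K$-asymptotic robustness at least $(1-\eps)\alpha_K(G,w)$.
\item[(c)] For given $\mu$, a $(1-\eps)$-approximate maximum priority matching.
\end{enumerate}
\end{theorem}

Optimizing $\TOP_k$ over $P(G)$ does not suffice, since a fractional matching may have a profile that no matching comes close to. The next theorem says that boundedly many polytopes repair this.

\begin{theorem}\label{thm:cover}
In time $N(\eps)$ times a fixed polynomial, one can list at most $N(\eps)$ polytopes $Q_H\subseteq P(G)$, each a translate of the matching polytope of a subgraph, with the following properties.
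\begin{enumerate}
\item[(i)] For every matching $M$ there is a matching $M'$ such that $\chi_{M'}$ lies in some $Q_H$ and $\chi_{M'}\succeq(1-\eps)\chi_M$.
\item[(ii)] Given a rational point $x$ of some $Q_H$, a matching $M$ with $\chi_M\succeq(1-\eps)x$ can be found in time polynomial in the input size and $1/\eps$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:cover} in Section~\ref{sec:cover}, deduce Theorem~\ref{thm:main} in Section~\ref{sec:lp}, and draw two consequences in Section~\ref{sec:consequences}.

\subsection{A convex cover of the profiles}\label{sec:cover}

We use the following rounding theorem, which is proved in Section~\ref{sec:rounding}. Its additive error does not depend on the graph.

\begin{theorem}\label{thm:rounding}
There is an integer $D=O(\eps^{-2}\log(1/\eps))$ such that, given a rational $x\in P(G)$, one can deterministically find a matching $M$ with
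\[
|M\cap E_i|\ \ge\ (1-\eps)\,x(E_i)-D\qquad\text{for all } i,
\]
in time polynomial in the input size and $1/\eps$.
\end{theorem}

To absorb the additive error, we fix the heaviest $L:=\lceil D/\eps\rceil$ edges. A standard kernel shows that there are few essentially different ways to do so.

\begin{lemma}\label{lem:kernel}
For every integer $q\ge1$ one can find in polynomial time a set $F$ of at most $q(q+1)+1$ edges with the following property. If an edge $e$ avoids a set $Y$ of at most $q$ vertices, then some $e'\in F$ with $w_{e'}\ge w_e$ avoids $Y$.
\end{lemma}

\begin{proof}
Scan the edges in order. Add an edge to $F$ if both its ends have degree at most $q$ in $F$, and stop once $|F|=q(q+1)+1$. All degrees in $F$ are at most $q+1$. Let $e\notin F$ avoid $Y$. If the scan stopped before $e$, then all edges of $F$ precede $e$, and $Y$ meets at most $q(q+1)$ of them. Otherwise, an end $v\notin Y$ of $e$ lies on $q+1$ earlier edges of $F$. Their other ends are distinct, so one of them is outside $Y$.
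\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $L':=\lceil 2L/\eps\rceil$ and let $F$ be given by Lemma~\ref{lem:kernel} for $q=2L'$. Let $\calH$ be the family of matchings $H\subseteq F$ with $|H|\le L$. Then $|\calH|\le(|F|+1)^L\le N(\eps)$. If $|H|=L$, let $G_H$ consist of the edges that share no vertex with $H$ and weigh at most $\omega_H:=\min_{e\in H}w_e$. If $|H|<L$, let $G_H$ have no edges. Put
\[
Q_H:=\chi_H+P(G_H).
\]

\noindent\textbf{[Property (i)]} Let $f_1,f_2,\dots$ be the edges of $M$ in order, and let $r=\min\{|M|,L\}$. Start with the matching $M_{L'}$. For $i=1,\dots,r$, use Lemma~\ref{lem:kernel} to replace $f_i$ by an edge of $F$ that is at least as heavy and avoids the other edges of the current matching. The $r$ new edges form some $H\in\calH$. Let $M'$ consist of $H$ and those edges of $M\setminus M_L$ that share no vertex with $H$. If $|M|\le L$, then $M'=H$. Otherwise the edges of $M'\setminus H$ weigh at most $w_{f_L}\le\omega_H$. In both cases $\chi_{M'}\in Q_H$.

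At most $2L$ edges of $M\setminus M_L$ were discarded, and none of them belongs to $M_{L'}$. Let $s=|M\cap E^{>t}|$. If $s\le L'$, then $|M'\cap E^{>t}|\ge s$. If $s>L'$, then $|M'\cap E^{>t}|\ge s-2L\ge(1-\eps)s$.

\medskip\noindent\textbf{[Property (ii)]} If $|H|<L$, return $H$. Otherwise write $x=\chi_H+y$, apply Theorem~\ref{thm:rounding} to $y\in P(G_H)$, and add $H$ to the result. Call this matching $M$. For $t\ge\omega_H$, no edge of $G_H$ lies in $E^{>t}$, so $|M\cap E^{>t}|=x(E^{>t})$. For $t<\omega_H$, we use $D\le\eps L$ and obtain
\[
|M\cap E^{>t}|\ \ge\ L+(1-\eps)\,y(E^{>t})-D\ \ge\ (1-\eps)\,x(E^{>t}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:lp}

We show guarantees of $(1-\eps)^{2}$ and $(1-\eps)^{-2}$. Replacing $\eps$ by $\eps/4$ then gives the theorem. Edmonds' inequalities can be separated in polynomial time~\cite{PR}, so all linear programs below can be solved by the ellipsoid method~\cite{GLS}. This also applies to the computation of $\OPT_k$, which is a standard weighted matching problem.

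\subsubsection*{Single matchings}
By~\eqref{eq:top}, the problems
\[
\max_{x\in Q_H}\ \min_{k\ge K}\frac{\TOP_k(x)}{\OPT_k}
\qquad\text{and}\qquad
\max_{x\in Q_H}\ \sum_k\mu_k\TOP_k(x)
\]
are linear programs, with one auxiliary vector $y^k$ for each $k\le m$. Solve the relevant one for every $H\in\calH$ and round the best solution. By~\eqref{eq:dom}, properties (i) and (ii) each lose at most a factor $1-\eps$. This proves (b) and~(c).

\subsubsection*{Alice's mixed strategy}
Consider the linear program
\begin{align*}
\max\quad&\alpha\\
\text{s.t.}\quad&\textstyle\sum_{H\in\calH}w^\top y^{H,k}\ \ge\ \alpha\cdot\OPT_k &&\forall\,k\le m\\
&0\le y^{H,k}\le z^H,\quad y^{H,k}(E)\le k\,p_H&&\forall\,H\in\calH,\ k\le m\\
&z^H\in p_H\,Q_H,\quad p_H\ge0&&\forall\,H\in\calH\\
&\textstyle\sum_{H\in\calH}p_H=1.
\end{align*}
The condition $z^H\in p_HQ_H$ is linear: multiply the right-hand sides in the description of $Q_H$ by $p_H$. Let $\bar\alpha$ be the optimum value.

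Take an optimal strategy $\lambda$, and assign to each $M$ in its support a matching $M'$ and an index $H$ as in (i). Define $p_H$, $z^H$, and $y^{H,k}$ as the sums of $\lambda_M$, $\lambda_M\chi_{M'}$, and $\lambda_M\chi_{M'_k}$ over the matchings $M$ assigned to $H$. This solution shows that $\bar\alpha\ge(1-\eps)\alpha^*(G,w)$.

Conversely, take an optimal solution of the program. For each $H$ with $p_H>0$, round $z^H/p_H\in Q_H$ to a matching $M^H$ by (ii). Then
\[
p_H\,w(M^H_k)\ \ge\ (1-\eps)\,p_H\TOP_k(z^H/p_H)\ \ge\ (1-\eps)\,w^\top y^{H,k}.
\]
Playing $M^H$ with probability $p_H$ therefore has robustness at least $(1-\eps)\bar\alpha$. In particular, $\bar\alpha\le\alpha^*(G,w)/(1-\eps)$.

\subsubsection*{Bob's mixed strategy}
Dualizing the first group of constraints gives
\[
\bar\alpha=\min_\nu\ \max_{H\in\calH}\ \max_{x\in Q_H}\ \sum_k\nu_k\frac{\TOP_k(x)}{\OPT_k},
\]
where $\nu$ ranges over distributions on $\{1,\dots,m\}$. For fixed $\nu$, the inner maxima are the linear programs from (c). They provide a separation oracle, so a minimizer $\nu$ can be computed. By (i), no matching earns more than $\bar\alpha/(1-\eps)\le\alpha^*(G,w)/(1-\eps)^2$ against $\nu$. This proves~(a).\qed

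\subsection{Asymptotic robustness and symmetric norms}\label{sec:consequences}

The merging lemma of~\cite[Section~4.2]{MSS} states the following. For every $\delta>0$ there is a $K$ such that, for any two matchings $M,M'$ of a weighted graph and any $p\in[0,1]$, some matching $M''$ satisfies $w(M''_k)\ge(1-\delta)\big(p\,w(M_k)+(1-p)\,w(M'_k)\big)$ for all $k\ge K$.

\begin{corollary}\label{cor:asymptotic}
For every $\eps>0$ there is a $K$ such that, in every weighted graph, a matching with $K$-asymptotic robustness at least $\alpha^*(G,w)-\eps$ can be found in deterministic polynomial time.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(a), some distribution on at most $N=N(\eps/3)$ matchings has robustness at least $\alpha^*(G,w)-\eps/3$. Merge these matchings one at a time with $\delta=\eps/(3N)$. This shows $\alpha_K(G,w)\ge\alpha^*(G,w)-2\eps/3$ for a $K$ depending only on $\eps$. Now apply Theorem~\ref{thm:main}(b) with $\eps/3$.
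\end{proof}

\begin{remark}
It is conjectured in~\cite{MSS} that $\lim_{K\to\infty}\inf\alpha_K=\inf\alpha^*$, with infima over all weighted graphs. Corollary~\ref{cor:asymptotic} gives the inequality ``$\ge$'', even instance by instance. Sparsification does not by itself give the reverse inequality. On many disjoint copies of a graph, Alice can average over the copies and approach $\TOP_k(\E[\chi_M])$ per copy, which may exceed $\E[w(M_k)]$.
\end{remark}

\begin{corollary}
For fixed $\eps$, one can compute in polynomial time a family of $m^{O(1/\eps)}$ matchings such that every matching $M$ has a counterpart $M'$ in the family with $w(M'_k)\ge(1-\eps)w(M_k)$ for all $k$. Consequently, for every monotone symmetric norm, some member of the family maximizes the norm of the vector of edge weights up to a factor $1-\eps$.
\end{corollary}

\begin{proof}
We may ignore matchings of weight zero. Let $k_j=\lceil(1+\eps)^j\rceil$ for $0\le j\le J:=\lfloor\log_{1+\eps}m\rfloor$. The \emph{target} of $M$ is the sequence $\tau_j=w(M_1)(1+\eps)^{h_j}$, where $h_j$ is the largest integer for which $\tau_j\le w(M_{k_j})$. Since $0\le h_0\le\dots\le h_J\le J$, there are at most $m\cdot4^{J+1}$ possible targets. For each of them, search the polytopes $Q_H$ for a point $x$ with $\TOP_{k_j}(x)\ge(1-\eps)\tau_j$ for all $j$. If there is one, round it and add the result to the family.

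By (i), the search succeeds for the target of $M$. Let $M'$ be the result. Every $k\le m$ satisfies $k_j\le k\le(1+\eps)k_j$ for some $j$, and then
\[
w(M'_k)\ \ge\ (1-\eps)^2\tau_j\ \ge\ \frac{(1-\eps)^2}{1+\eps}\,w(M_{k_j})\ \ge\ \frac{(1-\eps)^2}{(1+\eps)^2}\,w(M_k).
\]
Rescaling $\eps$ gives the first claim. The second follows from Fan's dominance principle: a monotone symmetric norm is monotone with respect to the sums of the $k$ largest entries of non-negative vectors~\cite[Chapter~IV]{Bhatia}.
\end{proof}

\section{Rounding along a linear order}\label{sec:rounding}

We now prove Theorem~\ref{thm:rounding}. We approximate $x$ by the average of $2^d$ matchings and halve their number $d$ times. The following lemma performs one halving step.

\begin{lemma}\label{lem:halving}
Let $A_1,B_1,\dots,A_r,B_r$ be matchings, let $\ell\ge2$ be an integer, and put $a_i=\sum_j(|A_j\cap E_i|+|B_j\cap E_i|)$ and $D_\ell=12\ell^2\lceil\log_2(2\ell)\rceil$. In time polynomial in $m$, $r$, and $\ell$, one can find matchings $C_1,\dots,C_r$ with
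\[
2\sum_{j}|C_j\cap E_i|\ \ge\ \Big(1-\frac2\ell\Big)a_i-D_\ell\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
The components of each $A_j\triangle B_j$ are paths and cycles. Split every component into consecutive windows of exactly $\ell$ edges and a remainder of fewer than $\ell$ edges. From each window, delete the edge that comes last in the order $e_1,\dots,e_m$. If a deleted edge lies in $E_i$, then so does its whole window. Hence at most $a_i/\ell$ deletions occur in $E_i$. Call the remaining components \emph{pieces}. A piece meets at most two windows and one remainder, so it has at most $3\ell$ edges. The pieces of one pair $(A_j,B_j)$ are vertex-disjoint from each other and from $A_j\cap B_j$.

Give each piece $P$ a sign $\sigma_P\in\{+1,-1\}$. Let $C_j$ consist of $A_j\cap B_j$ together with $P\cap A_j$ for each positive piece and $P\cap B_j$ for each negative piece of the pair. This is a matching. For a piece $P$ of pair $j$, put $\delta_{P,i}=|P\cap A_j\cap E_i|-|P\cap B_j\cap E_i|$, and let $X_i=\sum_P\sigma_P\delta_{P,i}$, summed over the pieces of all pairs. Then
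\[
2\sum_j|C_j\cap E_i|\ \ge\ \Big(1-\frac1\ell\Big)a_i+X_i
\qquad\text{and}\qquad
\sum_P\delta_{P,i}^2\ \le\ 3\ell a_i .
\]
It remains to choose signs with $X_i\ge-a_i/\ell-D_\ell$. It suffices to do so for $i\in I:=\{i:a_i>a_{i-1}\}$, where $a_0=0$, since neither side changes at the other indices.

Let $b=1+1/(3\ell^2)$ and $\theta=\ln b$, so that $1/(4\ell^2)\le\theta\le1/(3\ell^2)$. Put $t_i=\lceil a_i/\ell\rceil+D_\ell$ and
\[
\Pi=\sum_{i\in I}b^{-t_i-X_i}.
\]
For independent uniform signs,
\[
\E[b^{-X_i}]=\prod_P\cosh(\theta\delta_{P,i})\le e^{3\ell a_i\theta^2/2}\le e^{\theta a_i/(2\ell)}.
\]
The numbers $a_i$ with $i\in I$ are distinct positive integers. Therefore
\[
\E[\Pi]\ \le\ e^{-\theta D_\ell}\sum_{a\ge1}e^{-\theta a/(2\ell)}\ \le\ \frac{2\ell}{\theta}\,e^{-\theta D_\ell}\ \le\ 8\ell^3e^{-3\log_2(2\ell)}\ <\ 1 .
\]
The conditional expectation of $\Pi$, given some of the signs, is a sum of explicit products of rationals of polynomial size. So we can fix the signs one by one without increasing it. In the end $\Pi<1$, which forces $X_i\ge1-t_i\ge-a_i/\ell-D_\ell$ for all $i\in I$.
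\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Write $x$ as a convex combination of at most $m+1$ matchings, with coefficients $\lambda_j$; this takes polynomial time~\cite{GLS}. Let $2^d$ be the smallest power of two that is at least $m(m+1)$. Take $\lfloor2^d\lambda_j\rfloor$ copies of the $j$-th matching and fill up with empty matchings to a total of $2^d$. Their average $x^{(d)}$ satisfies $x^{(d)}(E_i)\ge x(E_i)-1$.

For $h=d,\dots,1$, pair up the $2^h$ current matchings and apply Lemma~\ref{lem:halving} with $\ell_h=\lceil4/\eps\rceil h^2$. The average of the resulting $2^{h-1}$ matchings satisfies
\[
x^{(h-1)}(E_i)\ \ge\ \Big(1-\frac2{\ell_h}\Big)x^{(h)}(E_i)-\frac{D_{\ell_h}}{2^h}.
\]
We have $\sum_{h\ge1}2/\ell_h<\eps$ and $\sum_{h\ge1}D_{\ell_h}2^{-h}=O(\eps^{-2}\log(1/\eps))$. Hence the single matching with incidence vector $x^{(0)}$ has the required property.
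\end{proof}

\section{Hardness on a path}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Let $G$ be a path with non-negative integer weights bounded by a polynomial in its length. Deciding whether $\alpha^*(G,w)\ge\alpha$ for a given rational $\alpha$ is $\NP$-complete. Computing an optimal mixed strategy is $\NP$-hard, both for Alice and for Bob. Unless $\mathsf P=\NP$, none of the three problems in Theorem~\ref{thm:main} has a fully polynomial approximation scheme, even on such paths.
\end{theorem}

Membership in $\NP$ is clear, since a basic optimal strategy uses at most $m+1$ matchings and has probabilities of polynomial size.

\subsubsection*{Outline of the proof}
We first work with the \emph{regret} $\rho_k(M)=\OPT_k-w(M_k)\ge0$. We encode an instance of \textsc{Exact Cover}~\cite{Karp} as the question whether some maximum matching has a prescribed sorted weight vector $t$. The encoding ensures that no maximum matching exceeds $t$ in its sum or in its sum of squares. If Bob plays $k$ with probability proportional to $t_k-t_{k+1}$, then every other sorted vector does strictly worse than $t$, so mixing cannot help Alice. We then add short paths that shape $\OPT_k$ so that this strategy of Bob is optimal. Finally, one very heavy edge turns regret into ratio.

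\subsubsection*{The core}
Let $\calS$ be a family of subsets of $\{1,\dots,u\}$ in which element $j$ occurs $r_j\ge1$ times. We must decide whether some subfamily covers every element exactly once. For now we give each edge an integer \emph{level} instead of a weight. The multisets
\[
X_j=\{5j,\ 5j+3,\ 5j+3\}\qquad\text{and}\qquad Y_j=\{5j+1,\ 5j+1,\ 5j+4\}
\]
have the same sum and the same sum of squares (a Prouhet--Tarry--Escott pair). Let $Z=3u(5u+4)+1$.

For $S\in\calS$ let $q=3|S|+2$. Let $x_1,\dots,x_q$ list the number $0$, then the members of all $X_j$ with $j\in S$, and then $Z$. Let $y_1,\dots,y_q$ list $Z$, then the members of all $Y_j$ with $j\in S$, and then $0$. Create a path whose $2q$ edges have the levels $x_1,y_1,\dots,x_q,y_q$ in this order. The \emph{core} is the disjoint union of these paths. Let $n$ be the size of its maximum matchings.

Let $\calT$ be the multiset consisting of $|\calS|$ copies of $\{0,Z\}$ and, for each $j$, one copy of $X_j$ and $r_j-1$ copies of $Y_j$. Then $|\calT|=n$.

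\begin{lemma}\label{lem:core}
The levels of a maximum matching of the core have sum at most $\sum_{\tau\in\calT}\tau$ and sum of squares at most $\sum_{\tau\in\calT}\tau^2$, and both bounds are attained. The multiset $\calT$ itself occurs if and only if $\calS$ contains an exact cover.
\end{lemma}

\begin{proof}
The maximum matchings of the path of $S$ have the levels $x_1,\dots,x_h,y_{h+1},\dots,y_q$ for $0\le h\le q$. Call such a matching \emph{pure} if $h\in\{0,q\}$. The two pure matchings have the same sum and the same sum of squares, and each contains one edge of level $Z$. Any other one contains no such edge. Its sum is then less than $Z$ and its sum of squares less than $Z^2$. If all paths are matched purely, both totals agree with those of $\calT$. This proves the first claim.

The multiset $\calT$ contains $|\calS|$ copies of $Z$, so it can only arise if all paths are matched purely. In that case element $j$ contributes one copy of $X_j$ for each set $S\ni j$ with $h=q$, and one copy of $Y_j$ for each other set containing it. The level $5j$ occurs only in $X_j$. So $\calT$ arises exactly when the sets with $h=q$ form an exact cover.
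\end{proof}

\subsubsection*{Shaping the optimum}
In any graph with levels, let $g_k$ be the largest total level of a matching with exactly $k$ edges. The sequence $g_k$ is concave by the usual alternating path argument (see~\cite[Section~2.3]{MSS}). We call the differences $g_k-g_{k-1}$ the \emph{increments} of the graph. By concavity, the increments of a disjoint union are those of its parts taken together, and $g_k$ is the sum of the $k$ largest.

Compute the multiset $\calD$ of the $n$ increments of the core, and put $B=nZ$. All members of $\calD$ and $\calT$ lie in $[-B,B]$. Form $G_0$ by adding $2n$ disjoint paths of three edges to the core, as follows.
\begin{center}
\begin{tabular}{llll}
one path for each & levels & maximum matching & increments\\\hline
$\tau\in\calT$ & $-B,\ \tau,\ -B$ & $-B,\ -B$ & $\tau,\ \ -2B-\tau$\\
$\delta\in\calD$ & $\delta,\ 3B,\ B$ & $\delta,\ B$ & $3B,\ \ \delta-2B$
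\end{tabular}
\end{center}
Maximum matchings of $G_0$ have $5n$ edges. Let $t_1\ge\dots\ge t_{5n}$ consist of $n$ copies of $B$, the $2n$ members of $\calT$ and $\calD$, and $2n$ copies of $-B$. By Lemma~\ref{lem:core}, the sorted level vector $s$ of any maximum matching of $G_0$ satisfies
\begin{equation}\label{eq:moments}
\textstyle\sum_is_i\le\sum_it_i\qquad\text{and}\qquad\sum_is_i^2\le\sum_it_i^2,
\end{equation}
and $s=t$ is possible if and only if an exact cover exists.

The increments $d_1\ge\dots\ge d_{5n}$ of $G_0$ consist of $n$ copies of $3B$, the members of $\calT$ and $\calD$, and $2n$ numbers in $[-3B,-B]$. With $R_0:=2Bn$ we thus have
\begin{equation}\label{eq:plateau}
\sum_{i\le k}(d_i-t_i)\ \le\ R_0\quad\text{for all }k\le5n,\quad\text{with equality for }n\le k\le3n .
\end{equation}
Moreover $\sum_id_i=\sum_it_i$, because the first bound in~\eqref{eq:moments} is attained.

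Put $\gamma=1/(16B)$, $R=R_0+2\gamma$, and $W=3B+8R$. Give each edge of $G_0$ the weight $W$ plus its level. Form $G_1$ by adding one more path, the \emph{light path}, with weights $4R,6R,4R$. Its edges are lighter than all edges of $G_0$. With respect to the weights, the increments of $G_1$ are the numbers $W+d_i\ge8R$, followed by $6R$ and $2R$. Hence
\[
\OPT_k=kW+\sum_{i\le k}d_i\ \ (k\le5n),\qquad \OPT_{5n+1}=\OPT_{5n}+6R,\qquad \OPT_{5n+2}=\OPT_{5n}+8R .
\]

\begin{lemma}\label{lem:regret}
The graph $G_1$ has the following properties.
\begin{enumerate}
\item[(i)] Some random matching has expected regret $R$ for all $k>5n$. If an exact cover exists, it can be chosen to have in addition regret at most $R-2\gamma$ for all $k\le5n$.
\item[(ii)] Every matching satisfies $\rho_{5n+1}+\rho_{5n+2}\ge2R$.
\item[(iii)] There is an explicit distribution $\mu$ of $k$ such that, if no exact cover exists, every matching has expected regret at least $R+\gamma$.
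\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{[(i)]} Take a maximum weight matching of $G_0$, and add either the middle edge or the two outer edges of the light path, each with probability $1/2$. For every $k>5n$, one choice has regret $0$ and the other has regret $2R$. If an exact cover exists, take the matching of $G_0$ with level vector $t$. It has maximum weight, and~\eqref{eq:plateau} bounds its regret for $k\le5n$.

\medskip\noindent\textbf{[(ii)]} If $M$ has fewer than $5n$ edges in $G_0$, then $w(M)\le\OPT_{5n-1}+8R$, and so
\begin{equation}\label{eq:short}
\rho_{5n+2}(M)\ \ge\ W+d_{5n}\ \ge\ 8R .
\end{equation}
Otherwise, $\rho_{5n+2}(M)\ge2R$ if $M$ contains the middle edge of the light path, and $\rho_{5n+1}(M)\ge2R$ if it does not.

\medskip\noindent\textbf{[(iii)]} For $k<5n$ let $\pi_k=(t_k-t_{k+1})/(2B)$. This is a distribution supported on $n\le k\le3n$, and $\sum_{k\ge i}\pi_k=(t_i+B)/(2B)$. Let $\mu$ draw $k$ from $\pi$ with probability $1/2$, and choose $5n+1$ and $5n+2$ with probability $1/4$ each.

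If $M$ has fewer than $5n$ edges in $G_0$, its expected regret is at least $2R$ by~\eqref{eq:short}. Otherwise, let $s$ be its sorted level vector in $G_0$. Then $s\ne t$, and both are integer vectors. By~\eqref{eq:plateau} and then~\eqref{eq:moments},
\begin{align*}
\sum_k\pi_k\,\rho_k(M)&=R_0+\frac1{2B}\sum_i(t_i+B)(t_i-s_i)\\
&\ge R_0+\frac{\|t\|^2-\|s\|^2+\|t-s\|^2}{4B}\ \ge\ R_0+\frac1{4B}\ =\ R+2\gamma .
\end{align*}
Together with (ii), this gives expected regret at least $R+\gamma$ under $\mu$.
\end{proof}

\subsubsection*{From regret to ratio (Proof of Theorem~\ref{thm:hard})}
Let $\sigma$ be the total weight of $G_1$. Form $G$ by adding an isolated edge of weight $\Lambda=\lceil2R\sigma^2/\gamma^2\rceil$. Alice loses nothing by always including this edge. Her regret in $G$ is then zero for $k=1$, and for $k+1$ it equals her regret for $k$ in $G_1$. All optima in $G$ lie in $[\Lambda,\Lambda+\sigma]$, and $\Lambda/(\Lambda+\sigma)\ge1-\gamma^2/(2R\sigma)$. Put $\eta=\Lambda\,(1-\alpha^*(G,w))$. Lemma~\ref{lem:regret} gives
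\begin{align}
R-\gamma^2/(2\sigma)\ \le\ \eta\ &\le\ R&&\text{if an exact cover exists,}\label{eq:yes}\\
\eta\ &\ge\ R+\gamma-\gamma^2/\sigma\ \ge\ R+\gamma/2&&\text{otherwise.}\label{eq:no}
\end{align}
Multiplying all weights by $8B$ makes them polynomially bounded integers. Joining the components by edges of weight zero makes $G$ a single path. Neither step changes the game.

So the value of the game decides \textsc{Exact Cover}, with a gap that is inverse polynomial. The robustness of an explicitly given distribution can be evaluated in polynomial time. Hence it is $\NP$-hard to find an optimal strategy for Alice, and a fully polynomial scheme for this task would imply $\mathsf P=\NP$.

Now consider an optimal strategy of Bob, and let $\theta$ be the probability that it gives to the cardinalities $k\le5n+1$ in $G$. Let Alice answer with the random matching from Lemma~\ref{lem:regret}(i). If an exact cover exists, this shows $\eta\le R-2\gamma\theta$, so $\theta\le\gamma/(4\sigma)$ by~\eqref{eq:yes}. Otherwise it shows $\eta\le R+\theta\sigma$, so $\theta\ge\gamma/(2\sigma)$ by~\eqref{eq:no}. Thus Bob's strategy also reveals the answer.

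For maximum priority matching, use $G_1$ and the distribution $\mu$. By Lemma~\ref{lem:regret}, the least expected regret of a matching is at most $R$ if an exact cover exists, and at least $R+\gamma$ otherwise. This is again an inverse polynomial gap.

For deterministic robustness, give the light path the weights $2R,3R,2R$ instead. If an exact cover exists, the matching with level vector $t$, together with the middle edge, has regret at most $R$ for all $k$. Otherwise, inequality~\eqref{eq:short} and the computation in Lemma~\ref{lem:regret}(iii) remain valid, and show that every matching has regret at least $R+2\gamma$ for some $k$. Adding the heavy edge turns this into a gap for $\alpha_1(G,w)$ as above.\qed

\section{Conclusion and future research}

The robust matching game, its deterministic version, and its best response problem all have the same status. Each is strongly $\NP$-hard on paths, and each has a deterministic approximation scheme on general graphs whose exponent does not depend on the precision.

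The worst-case value of the game is not determined here, and neither is the second half of the conjecture in~\cite{MSS}. Corollary~\ref{cor:asymptotic} shows that no instance is harder for large cardinalities than it is for randomized play. What remains is whether small cardinalities can make the randomized game strictly harder in the worst case. It would also be interesting to know whether Theorem~\ref{thm:rounding} holds for every independence system in which $\OPT_k$ is always concave in $k$. The appendix shows that it does, with a larger $D$, for matroid intersection.

\section*{Appendix: Matroid intersection}

The game and the priority problem make sense for the common independent sets of two matroids, given by independence oracles. Here we replace Lemma~\ref{lem:halving} by the following published result.

\begin{theorem}[Chekuri, Vondr\'ak, Zenklusen (2011)~\cite{CVZ}]\label{thm:cvz}
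There is an absolute constant $c>0$ with the following property. For fixed $\gamma\in(0,1/2)$ and a point $x$ in the matroid intersection polytope, one can sample in polynomial time a common independent set $S$ with $\E[\chi_S]=(1-\gamma)x$ such that
\[
\Pr\big(|S\cap A|\le(1-\delta)\mu\big)\ \le\ e^{-c\gamma\delta^2\mu}
\]
for all $A\subseteq E$, all $\delta\in[0,1]$, and all $0\le\mu\le\E[|S\cap A|]$.
\end{theorem}

\begin{theorem}
For fixed $\eps$, the approximation guarantees of Theorem~\ref{thm:main} can be attained for matroid intersection in expected polynomial time. Alice's distribution then has support of polynomial size.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:cvz} with $\gamma=\delta=\eps/2$. For an integer $1\le a\le x(E)$, let $E_{i(a)}$ be the shortest prefix with $x(E_{i(a)})\ge a$. Taking $\mu=(1-\gamma)a$, we see that $|S\cap E_{i(a)}|<(1-\eps)a$ has probability at most $e^{-c\eps^3a/16}$. For a suitable integer $D=O(\eps^{-3}\log(1/\eps))$, these probabilities sum to at most $1/2$ over $a\ge D$. If none of these events occurs, then $|S\cap E_i|\ge(1-\eps)x(E_i)-D$ for all $i$. We test this condition and resample until it holds. This gives the analogue of Theorem~\ref{thm:rounding}.

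Let $L=\lceil D/\eps\rceil$, and let $\calH$ consist of all common independent sets with at most $L$ elements. If $|H|<L$, put $Q_H=\{\chi_H\}$. If $|H|=L$, contract $H$ in both matroids, delete the elements heavier than the lightest element of $H$, and let $Q_H$ be $\chi_H$ plus the intersection polytope of the two minors. Every common independent set $S$ satisfies $\chi_S\in Q_{S_L}$, which is property (i) of Theorem~\ref{thm:cover}. Property (ii) follows exactly as in Section~\ref{sec:cover}. The matroid intersection polytope has a polynomial-time separation oracle~\cite{GLS}, so the arguments of Section~\ref{sec:lp} apply without change.
\end{proof}

\end{document}
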